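\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\So}{\Sigma^{\circ}}

\title{Gibbs measures for Fock's dimer model\\ on arbitrary minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier, Cimasoni and de Tili\`ere gave local formulas for the ergodic Gibbs measures of the dimer model with Fock's weights on periodic minimal graphs. They extended these measures to non-periodic graphs under an assumption which they expected always to hold. We prove that it does. The local formulas therefore define Gibbs measures on every minimal graph, in every genus and every phase, and the associated t-embeddings are true embeddings. We then determine exactly when the liquid measures are extremal: this happens if and only if the t-embedding covers the plane.
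\end{abstract}

\section{Introduction}

This paper continues the study of dimers on infinite minimal graphs begun in~\cite{Ell,BCdT}. Its purpose is to remove periodicity from the probabilistic part of that theory.

Let us recall the setting; details are in Section~\ref{sec:back}. Fix an M-curve $\Sigma$ of genus $g\ge1$, with real components $A_0,\dots,A_g$. Let $\Sigma^+$ be its upper half and $\So$ the interior of $\Sigma^+$. Fix also $t\in(\RR/\ZZ)^g$, a minimal graph $G$, and a monotone map $\boldsymbol\alpha\in X_G$ assigning to each train-track an \emph{angle} in $A_0$. These data define Fock's Kasteleyn operator $K$~\cite{Fock}. For every $u_0\in\Sigma^+$ which is not an angle, \cite{BCdT} constructs an inverse $A^{u_0}$ of $K$ by a local contour integral, and considers the expression
\begin{equation}\label{eq:P}
\PP^{u_0}(w_1b_1,\dots,w_kb_k)=\prod_{j=1}^kK_{w_j,b_j}\ \det_{1\le i,j\le k}\bigl(A^{u_0}_{b_i,w_j}\bigr).
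\end{equation}
When $G$ and $K$ are periodic, the main theorem of~\cite{BCdT} identifies~\eqref{eq:P} with the ergodic Gibbs measures of Kenyon, Okounkov and Sheffield~\cite{KOS}. The measure is solid for $u_0\in A_0$, gaseous on the ovals $A_1,\dots,A_g$, and liquid on $\So$.

Without periodicity, it is not even clear that~\eqref{eq:P} is non-negative. For Kenyon's critical weights on isoradial graphs~\cite{Ken}, de Tili\`ere~\cite{dT} proved this by completing any finite piece of a rhombus tiling into a periodic one. For minimal graphs, such a completion is taken as an assumption in~\cite[Section~6.1]{Ell} and~\cite[Section~5.1]{BCdT}, and the authors state their belief that it always exists. Other non-periodic constructions concern particular graphs: see~\cite{BS} for inhomogeneous non-intersecting paths, \cite{BdT} for a graph containing the Aztec diamond, and~\cite{BBG} for periodic graphs with periodic angles. Our first result proves the assumption of~\cite{BCdT}, in a stronger form, and gives the unconditional statement.

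\begin{thm}\label{thm:Gibbs}
Let $G$ be any minimal graph and let $\boldsymbol\alpha\in X_G$.
\begin{enumerate}
\item Every finite subgraph of $G$ is contained, with its angles and weights, in a periodic minimal graph whose angle map is monotone and periodic and whose Fock operator is periodic.
\item For every $u_0\in\Sigma^+$ which is not an angle, \eqref{eq:P} defines a Gibbs measure on the dimer configurations of $G$.
\end{enumerate}
\end{thm}

The second result was anticipated in~\cite[Section~5.1]{BCdT} as a consequence of the first. For periodic graphs it goes back to~\cite{KLRR}. Let $g_{b,w}$ be the 1-forms of~\cite{BCdT}, and let $Z$ be the function on faces whose increment across an edge $wb$ is $K_{w,b}\,g_{b,w}(u_0)$.

\begin{thm}\label{thm:t}
For every $u_0\in\So$, the map $Z$ is a t-embedding of $G^*$: it is an embedding with convex cells, and the black angles at each dual vertex add up to $\pi$. (Cells dual to vertices of degree $2$ are collapsed to segments.)
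\end{thm}

It remains to find what becomes of ergodicity. In the absence of translations, its natural substitute is extremality among Gibbs measures, that is, tail triviality. One might expect $\PP^{u_0}$ always to be extremal. This is false, and in the liquid phase we can say exactly when it holds.

Identify $A_0$ with $\RR/2\pi\ZZ$ by an orientation-preserving real-analytic map. Let $d(f)=\sum_\alpha d_\alpha(f)[\alpha]$ be the discrete Abel map, and put $\Phi(f)=\sum_\alpha d_\alpha(f)e^{i\alpha}$. We call $(G,\boldsymbol\alpha)$ \emph{complete} if every bounded subset of the plane contains $\Phi(f)$ for only finitely many faces $f$.

\begin{thm}\label{thm:ext}
For every $u_0\in\So$, the following are equivalent:
\begin{enumerate}
\item[(a)] the Gibbs measure $\PP^{u_0}$ is extremal;
\item[(b)] the t-embedding $Z$ covers the plane;
\item[(c)] the pair $(G,\boldsymbol\alpha)$ is complete.
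\end{enumerate}
\end{thm}

Condition (c) involves neither $t$ nor $u_0$. No bound on degrees or weights, and no lower bound on the size of cells, is assumed.

\begin{exm}
If the two angles of each edge are at distance bounded below, then $(G,\boldsymbol\alpha)$ is complete, by Proposition~\ref{prop:Phi} and an area count. This covers all angle maps with finitely many values. Now take the hexagonal lattice. Give two families of train-tracks the angles $0$ and $\pi$, and the third one arbitrary angles $\gamma_k\in(0,\pi)$, $k\in\ZZ$, assigning the families in the cyclic order required by monotonicity. The points $\Phi(f)$ form horizontal rows of mesh $2$, at successive distances $\sin\gamma_k$. So the liquid measures are extremal if and only if both $\sum_{k>0}\sin\gamma_k$ and $\sum_{k<0}\sin\gamma_k$ diverge.
\end{exm}

We do not decide when the gaseous measures are extremal, and we do not classify all Gibbs measures of a non-periodic graph.

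\subsubsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:back} collects the definitions and the results that we quote.
\item Section~\ref{sec:per} constructs the periodic extensions. It relies on the plabic tilings of Oh, Postnikov and Speyer~\cite{OPS} and on Galashin's theorem on zonotopal tilings~\cite{Gal}.
\item Section~\ref{sec:Gibbs} proves Theorems~\ref{thm:Gibbs} and~\ref{thm:t}, and the equivalence of (b) and (c).
\item Section~\ref{sec:complete} proves that (c) implies (a), using the T-graph walk and the forests of Kenyon and Sheffield~\cite{KS}. For related uses of this walk, see~\cite{BLR,CLR}.
\item Section~\ref{sec:incomplete} proves the converse. One ingredient is that height variances are superharmonic functions of $u_0$.
\end{itemize}

\section{Minimal graphs and Fock's operators}\label{sec:back}

We follow the conventions of~\cite{BCdT}. Section~\ref{sub:labels} is combinatorial, Section~\ref{sub:Fock} introduces the operators, and Section~\ref{sub:periodic} recalls the periodic theory.

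\subsection{Labels}\label{sub:labels}

The graph $G$ is planar, bipartite and locally finite, with bounded faces. It is \emph{minimal} if its oriented train-tracks have no self-intersection and no two of them meet twice in the same direction. The set $X_G$ consists of the angle maps which preserve the cyclic order of train-tracks at infinity and give distinct angles to non-parallel train-tracks.

The discrete Abel map $d$ assigns to each vertex and each face a \emph{label}, which we regard as a divisor supported on $A_0$. It vanishes on a base face. Let $wb$ be an edge with angles $\alpha,\beta$, with the face $f$ on its left and $f'$ on its right. Then
\[
d(f')=d(w)+[\alpha],\qquad d(f)=d(w)+[\beta],\qquad d(b)=d(w)+[\alpha]+[\beta].
\]
We call the positive arc from $\alpha$ to $\beta$ the \emph{arc} of the edge. The \emph{angles at a vertex} are those of its edges.

A real divisor on $A_0$ is \emph{separated} if there are no four cyclically ordered points at which it is alternately positive and negative. A set of divisors is separated if all its differences are. We use three facts.
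\begin{enumerate}
\item[(L1)] The arcs of the edges at a vertex, in counterclockwise order, go exactly once around $A_0$~\cite[Lemma~8]{Imm}.
\item[(L2)] The labels of all vertices and faces form a separated set. This is the lemma on zeros and poles in~\cite[Section~3.4]{BCdT}; see also~\cite[Lemma~19]{Ell}.
\item[(L3)] Distinct faces have distinct labels.
\end{enumerate}
To check (L3), note that train-tracks with the same angle are parallel, so that their right-hand sides are nested. Hence if $d(f)=d(f')$, no train-track separates $f$ from $f'$. Fix a dual path from $f$ to $f'$. Restrict $G$ to a disc which contains each train-track between its first and last visits to this path. We obtain a reduced plabic graph in which no strand separates $f$ from $f'$. The faces of such a graph are determined by their sides with respect to the strands~\cite[Section~6]{OPS}, so $f=f'$.

\subsection{The operator and its inverses}\label{sub:Fock}

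Let $\theta$ be the Riemann theta function, $E$ the prime form, and $\vec\omega=(\omega_1,\dots,\omega_g)$ the holomorphic forms normalised on the ovals. We write $\bar u$ for the conjugate of $u$. We fix one lift of each angle to the universal cover, and trivialise $E$ using real local coordinates. Put $E_D(u)=\prod_\alpha E(\alpha,u)^{D_\alpha}$. If $\deg D=0$, then $\omega_D=\mathrm d\log E_D$ has residues $D_\alpha$ and zero periods on the ovals. Set
\[
K_{w,b}=\frac{E(\alpha,\beta)}{\theta(t+d(f))\,\theta(t+d(f'))},\qquad
g_b(u)=\frac{\theta(t+d(b)-u)}{E_{d(b)}(u)},\qquad
g_w(u)=\theta(t+d(w)+u)E_{d(w)}(u).
\]
The following is proved in~\cite[Sections~2 and~3]{BCdT}. The function $\theta$ is positive on $\RR^g$. The operator $K$ is real and satisfies the Kasteleyn condition. The functions $g_b,g_w$ commute with conjugation, and each of their theta factors has one simple zero on each oval and no other zero. The product $g_{b,w}=g_bg_w$ is a meromorphic 1-form on $\Sigma$, whose divisor on $A_0$ is $d(w)-d(b)$. Changing the base face, and shifting $t$ accordingly, changes neither $K$ nor $g_{b,w}$.

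For a face $f$, define
\[
\Psi_f(u,v)=\frac{\theta(t+d(f)+v-u)}{\theta(t+d(f))\,E(u,v)}\,\frac{E_{d(f)}(v)}{E_{d(f)}(u)},\qquad
Z_f=\omega_{d(f)}+\sum_{j=1}^g\partial_j\log\theta(t+d(f))\,\omega_j.
\]
Fay's identity~\cite[Section~2.5.3]{BCdT}, with $(z,a,b,c,d)=(t+d(f),\beta,u,\alpha,v)$, and its limit $v\to u$ give
\begin{equation}\label{eq:Fay}
\Psi_f(u,v)-\Psi_{f'}(u,v)=K_{w,b}\,g_b(u)g_w(v),\qquad Z_f-Z_{f'}=K_{w,b}\,g_{b,w}.
\end{equation}
In particular, $g_b$ and $g_w$ lie in the right and left kernels of $K$. The map of Theorem~\ref{thm:t} is $f\mapsto Z_f(u_0)$, read in a local coordinate.

The inverse is $A^{u_0}_{b,w}=\frac1{2\pi i}\int_{\bar u_0}^{u_0}g_{b,w}$. The path is symmetric under conjugation and crosses the real locus once, at a zero of $g_{b,w}$ on $A_0$. For real $u_0$ one takes a limit. If there is no such zero, then $d(b)-d(w)=[\alpha]+[\beta]$, and for $\alpha\ne\beta$ one has to choose on which side of the poles to cross. For neighbours, \cite{BCdT} crosses outside the arc of the edge. We make the choice explicit for the remaining pairs.
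\begin{enumerate}
\item[(C1)] If some angle $\gamma$ at $b$ or at $w$ differs from $\alpha$ and $\beta$, cross at $\gamma$.
\item[(C2)] Otherwise $b$ and $w$ have degree $2$ and the same two faces, so they lie on a chain of vertices of degree $2$ (Proposition~\ref{prop:Phi}). Use the path of the neighbour of $w$ in the direction of $b$.
\end{enumerate}
Lemma~\ref{lem:frozen} will show that these choices are consistent and are forced by the periodic case. If $x\in A_0$ is not an angle, and $C_x$ is a symmetric path from $\bar u_0$ to $u_0$ crossing the real locus only at $x$, then
\begin{equation}\label{eq:split}
A^{u_0}_{b,w}=A^x_{b,w}+\frac1{2\pi i}\int_{C_x}g_{b,w}.
\end{equation}

\subsection{The periodic case}\label{sub:periodic}

We quote three results.
\begin{enumerate}
\item[(P1)] Let $\cA\subset A_0$ be finite, and let $(\eta_\alpha)_{\alpha\in\cA}$ be the side vectors of a strictly convex lattice polygon, in cyclic order. There is a $\ZZ^2$-periodic minimal graph with a periodic monotone angle map of image $\cA$, such that translation by $p\in\ZZ^2$ adds $p\wedge\eta_\alpha$ to $d_\alpha$. Its operator $K$ is periodic if $\sum_\alpha\eta_\alpha\otimes\int^\alpha\vec\omega\in\ZZ^{2g}$. See~\cite[Theorem~2.5]{GK} and~\cite[Section~4.2]{BCdT}.
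\item[(P2)] Suppose that $G$, $\boldsymbol\alpha$ and $K$ are periodic. Then $A^{u_0}$ is the inverse of $K$ constructed in~\cite{KOS}, and~\eqref{eq:P} is a Gibbs measure. For $x\in A_0$, the measure $\PP^x$ is concentrated on the matching $M_x$ formed by the edges whose arc contains $x$. For all but finitely many $u_0\in\So$, we have $|A^{u_0}_{b,w}|\le C|g_{b,w}(u_0)|/\mathrm{dist}(b,w)$. See~\cite[Section~4.4]{BCdT} and~\cite[Section~4.4]{KOS}.
\item[(P3)] Give angles to the train-tracks of a bipartite planar graph, and let $\vartheta_e\in(0,2\pi)$ be the length of the arc of the edge $e$. Suppose that $\sum\vartheta_e=2\pi$ around each vertex and $\sum(\pi-\vartheta_e)=2\pi$ around each face. Then the graph is minimal, and if it is periodic, the angle map is monotone~\cite[Theorem~23, Corollary~29]{Imm}.
\end{enumerate}

\section{Periodic extensions}\label{sec:per}

We first show that a finite separated set can be completed to a tiling (Section~\ref{sub:cubes}). We then draw $G^*$ in the plane (Section~\ref{sub:draw}), and use the completion to implant a piece of $G$ in a periodic graph (Section~\ref{sub:surgery}).

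\subsection{Separated sets and cubes}\label{sub:cubes}

Let $\cA\subset A_0$ be finite, with at least three points. Let $(v_\alpha)_{\alpha\in\cA}$ be points of the plane in strictly convex position, in counterclockwise order. Unless stated otherwise, $v_\alpha=e^{i\alpha}$. For $D\in\RR^\cA$, put
\[
\Phi(D)=\sum_\alpha D_\alpha v_\alpha,\qquad \Pi(D)=(\deg D,\Phi(D))\in\RR^3.
\]
For $\cC\subset\ZZ^\cA$, let $\langle\cC\rangle$ be the union of the unit lattice cubes, of any dimension, all of whose vertices are in $\cC$.

\begin{lem}\label{lem:cubes}
If $\cC$ is separated, then $\Pi$ is injective on $\langle\cC\rangle$.
\end{lem}
\begin{proof}
Take $x\ne y$ in $\langle\cC\rangle$. If $x-y$ alternated at four points, we could push $x$ and $y$ to vertices of their cubes, coordinate by coordinate, while preserving these four signs. Hence $x-y$ is separated. So there is an affine function $q$ such that $q(v_\alpha)(x_\alpha-y_\alpha)>0$ whenever $x_\alpha\ne y_\alpha$. Summing over $\alpha$ shows that $\Pi(x-y)\ne0$.
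\end{proof}

\begin{lem}\label{lem:complete}
Every separated subset of $[-m,m]^\cA\cap\ZZ^\cA$ is contained in a separated set $\cC$ such that $\Pi\langle\cC\rangle=\Pi([-m,m]^\cA)$.
\end{lem}
\begin{proof}
By~\cite[Theorem~1.2]{Gal}, every maximal separated subset of $\{0,1\}^N$ is the vertex set of a tiling of the zonotope $\Pi([0,1]^N)$ by images of cubes.

Replace each $\alpha$ by $2m$ consecutive copies, and encode $x$ by the set containing the first $m+x_\alpha$ copies of each $\alpha$. This preserves separation. Extend the encoded set to a maximal separated set $\hat\cC$. Let $\cC$ be its image under the map which adds up the coordinates of the copies of each $\alpha$ and subtracts $m$. This set is separated, since an alternation in $\cC$ lifts to one in $\hat\cC$. A cube of $\hat\cC$ is mapped to a box whose lattice points all lie in $\cC$, hence into $\langle\cC\rangle$.

Now place the copies of $\alpha$ in convex position near $v_\alpha$, apply the quoted theorem, and let them tend to $v_\alpha$. The covering property passes to the limit by compactness.
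\end{proof}

Consider the section of $\langle\cC\rangle$ by $\{\deg=0\}$. By the two lemmas, $\Phi$ maps it to a triangulation of a convex polygon, which contains any given disc if $m$ is large. The triangles are \emph{white}, with vertices $y+[\alpha],y+[\beta],y+[\gamma]$, or \emph{black}, with vertices $y-[\alpha],y-[\beta],y-[\gamma]$. Whenever the four labels of an edge and its two faces lie in $\cC$, the dual edge is an edge of this triangulation.

\subsection{Drawing the dual graph}\label{sub:draw}

Write $\Phi(f)=\Phi(d(f))$. By (L1), the faces around a vertex of $G$ are sent to the corners of a positively oriented convex polygon, which is a segment if the vertex has degree $2$. The following is an infinite version of the plabic tilings of~\cite{OPS}.

\begin{prop}\label{prop:Phi}
The map $\Phi$ embeds $G^*$ in the plane, once the cells of degree $2$ are collapsed. Two dual edges with the same endpoints enclose only a chain of vertices of degree $2$.
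\end{prop}
\begin{proof}
Each dual edge is the diagonal of a lattice square whose vertices are labels. By (L2), (L3) and Lemma~\ref{lem:cubes}, the images of two dual edges meet only at a common endpoint, unless the edges have the same two endpoints. So a simple dual cycle of length at least $3$ is sent to a Jordan curve. The winding number of this curve is the sum of the indicator functions of the polygons enclosed by the cycle. These polygons therefore tile the interior of the curve. Every finite part of $G$ is enclosed by such a cycle, which proves the first claim. For a cycle of length $2$ the winding number vanishes, so all the enclosed polygons are segments.
\end{proof}

\subsection{Implanting a finite piece}\label{sub:surgery}

\begin{prop}\label{prop:ext}
Let $\Gamma$ be a simple dual cycle of $G$ enclosing the base face. There is a periodic minimal graph $G'$, with periodic monotone angle map and periodic Fock operator, which contains the part of $G$ enclosed by $\Gamma$, with the same labels. Its set of angles $\cA$ can be chosen to avoid any given point which is not an angle of $G$. For any two consecutive $\gamma,\gamma'\in\cA$, the map $(d_\gamma,d_{\gamma'})$ is finite-to-one on the vertices of $G'$.
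\end{prop}

We call such a graph $G'$ a \emph{periodic extension}.

\begin{proof}
Let $S$ be the finite set of labels of the edges enclosed or crossed by $\Gamma$, meaning the labels of their endpoints and of their faces.

\emph{Step 1: a periodic host.} Let $\cA$ consist of the angles appearing in $S$ and of $4g$ auxiliary angles, which vary in disjoint small arcs inside one gap between the former. Choose any strictly convex lattice polygon with sides $(\eta_\alpha)_{\alpha\in\cA}$. Consider
\[
\sum_\alpha\eta_\alpha\otimes\int^\alpha\vec\omega\ \in\ \RR^2\otimes\RR^g
\]
as a function of the auxiliary angles. Its partial derivatives are the vectors $\eta_\alpha\otimes\vec\omega(\alpha)$. The values of $\vec\omega$ on any arc span $\RR^g$, and two consecutive sides span $\RR^2$. So, given a proper subspace, one of any two consecutive auxiliary angles can be chosen with its derivative outside that subspace. Doing this for $2g$ disjoint pairs, we find a point where the differential is onto. Hence the function takes a rational value, which becomes integral after dilating the polygon. By (P1), we obtain a periodic minimal graph $H$ with angle set $\cA$ and periodic Fock operator.

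\emph{Step 2: distant labels of $H$ are separated from $S$.} Let $y$ be a vertex or face of $H$ in the fundamental domain at position $p\in\ZZ^2$, and let $s\in S$. Then
\[
(d(y)-s)_\alpha=p\wedge\eta_\alpha+O(1).
\]
For large $|p|$, this has the sign of $p\wedge\eta_\alpha$, except possibly for one side nearly parallel to $p$ and one side nearly parallel to $-p$. The other sides form a positive block and a negative block, and the exceptional sides sit at the junctions of these blocks. So $d(y)-s$ is separated.

\emph{Step 3: filling the annulus.} The map $\Phi$ embeds $H^*$ by Proposition~\ref{prop:Phi}. It is onto the plane by periodicity. Choose a simple dual cycle $\Gamma'$ of $H$ so distant that $\Phi(\Gamma')$ surrounds $\Phi(\Gamma)$ and that Step~2 applies to the labels of its edges. By (L2) for $G$ and for $H$, these labels together with $S$ form a separated set. Lemma~\ref{lem:complete} then gives a triangulation in which both Jordan curves are unions of edges.

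Tile the plane with the polygons of $G$ inside $\Phi(\Gamma)$, with these triangles between the two curves, and with the polygons of $H$ outside $\Phi(\Gamma')$. Repeat the replacement at all translates of $\Gamma'$ by $N\ZZ^2$, with $N$ so large that they enclose disjoint regions, and translate the labels accordingly. Finally, between any two adjacent polygons of the same colour, insert a bigon of the other colour. Let $G'$ be the dual of the resulting periodic tiling.

\emph{Step 4: verification.} The graph $G'$ is bipartite, and its labels obey the local rule of Section~\ref{sub:labels}. They therefore define a periodic angle map on its train-tracks. Each polygon is inscribed in a unit circle, and its sides subtend the arcs of the corresponding edges. This gives the vertex condition of (P3). The interior angle between consecutive sides $e,e'$ is $\pi-(\vartheta_e+\vartheta_{e'})/2$, so the face condition says that the angles at each vertex of the tiling add up to $2\pi$, which they do. By (P3), $G'$ is minimal and its angle map is monotone.

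The periods of the labels of $G'$ are $N$ times those of $H$, so its Fock operator is periodic. The last claim holds because $\eta_\gamma$ and $\eta_{\gamma'}$ are independent.
\end{proof}

\section{Gibbs measures and t-embeddings}\label{sec:Gibbs}

We now transfer properties from the periodic extensions to $G$. Section~\ref{sub:loc} checks that $A^{u_0}$ is the same in both graphs, Section~\ref{sub:t} proves Theorem~\ref{thm:t}, and Section~\ref{sub:metric} compares $Z$ with $\Phi$.

\subsection{Locality and the Gibbs property}\label{sub:loc}

In a periodic extension, fix $x\in A_0\setminus\cA$. Direct the edges of $M_x$ from white to black, and all other edges from black to white.

\begin{lem}\label{lem:frozen}
There is no directed cycle. If $A^x_{b,w}\ne0$, then there is a directed path from $w$ to $b$. Moreover, the paths defining the inverse of (P2) obey (C1) and (C2).
\end{lem}
\begin{proof}
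A directed cycle would alternate for $M_x$. This is impossible, since the Dirac mass at $M_x$ is a Gibbs measure.

Let $\gamma$ be one of the two angles adjacent to $x$. If $\gamma$ is an angle at a vertex, then it is an angle of the edge of $M_x$ at that vertex. Consequently, along a directed path, $d_\gamma$ is non-decreasing on black vertices, and also on white vertices. Furthermore, if the path leads from $w$ to $b$ and $\gamma$ is an angle at $w$ or at $b$, then $d_\gamma(b)>d_\gamma(w)$.

Suppose that $A^x_{b,w}\ne0$, and let $w'$ be matched to $b$. If $w'\ne w$, the equation $(KA^x)_{w',w}=0$ gives a directed path $b_1\to w'\to b$ with $A^x_{b_1,w}\ne0$. Iterate. If $w$ is never reached, we visit infinitely many black vertices. By the last claim of Proposition~\ref{prop:ext}, we find one, $b'$, with $d_\gamma(b')<d_\gamma(w)$ for one of the two choices of $\gamma$. Then $g_{b',w}$ vanishes at $\gamma$, and no pole lies between $\gamma$ and $x$. So $A^x_{b',w}=0$, a contradiction.

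In the situation of (C1), we have $d_\gamma(b)=d_\gamma(w)$. For $x$ adjacent to $\gamma$, there is thus no directed path from $w$ to $b$, and $A^x_{b,w}=0$. Since the two residues of $g_{b,w}$ are non-zero, the path of integration crosses $A_0$ on the side of $\gamma$. Rule (C2) follows from $KA^{u_0}=\mathrm{Id}$ at the white vertices of the chain between $w$ and $b$, whose two edges have opposite weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gibbs}]
The first point is Proposition~\ref{prop:ext}. By Lemma~\ref{lem:frozen}, the entries of $K$ and of $A^{u_0}$ in a given finite region are the same in $G$ as in a periodic extension of a larger region. By (P2), the numbers~\eqref{eq:P} thus define a probability distribution on the configurations of each finite set of edges. These distributions are consistent, so they define a measure on sets of edges. Being supported on perfect matchings, and satisfying the DLR equations, amounts to a family of identities between probabilities of cylinder events. Each identity involves finitely many edges, and therefore holds by (P2).
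\end{proof}

\subsection{The t-embedding}\label{sub:t}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Let $f_1,f_2,f_3$ be faces in counterclockwise order around a vertex $v$, with $d(f_i)-d(v)=\pm[\alpha_i]$. Identity~\eqref{eq:Fay} only involves labels, so it applies to any two of these faces. It shows that $Z_{f_i}-Z_{f_j}$ has simple poles at $\alpha_i,\alpha_j$, two zeros on each oval, and no other zero or pole. One zero on each oval depends only on $v$. Hence
\[
\rho=\frac{Z_{f_3}-Z_{f_2}}{Z_{f_1}-Z_{f_2}}
\]
is a real meromorphic function with a simple pole at $\alpha_3$, at most one simple pole on each oval, and no other pole. It takes every real value on each real component containing a pole. By a degree count, it is real only on the real locus. So $\Im\rho$ has a constant sign on $\So$.

To find this sign, use a real coordinate near $\alpha_3$, and suppose that $v$ is white. The numerator behaves like $1/(u-\alpha_3)$. The denominator has residues $+1$ at $\alpha_1$ and $-1$ at $\alpha_2$ and no zero on $A_0$, so it is negative at $\alpha_3$. Thus $\Im\rho>0$. If $v$ is black, both signs are reversed and the conclusion is the same. So all the cells are convex and have the same orientation.

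In a periodic extension, the increments of $Z$ are periodic. The total area of the cells of a fundamental domain is then the area spanned by the two periods of $Z$. Hence $Z$ induces a branched covering of tori of degree one, which is a homeomorphism. Since every finite part of $G$ lies in a periodic extension, $Z$ embeds $G^*$.

Finally, consider a corner of a black cell $b$ at a face $f$, between the edges $wb$ and $w'b$. The ratio of its two sides is $-K_{w',b}g_{w'}(u_0)/K_{w,b}g_w(u_0)$. By the Kasteleyn condition, the product of these ratios around $f$ is negative. So the black angles at $f$ add up to an odd multiple of $\pi$, which must be $\pi$.
\end{proof}

\subsection{Comparing distances}\label{sub:metric}

Let $D$ be a separated integer divisor of degree $0$, and put $\|D\|=|\sum_\alpha D_\alpha e^{i\alpha}|$. Choose $a,a'$ outside its support such that $D\ge0$ on one of the two arcs they bound and $D\le0$ on the other.

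\begin{lem}\label{lem:test}
There is an absolute constant $C$ such that, for all $\psi\in C^2(A_0)$,
\[
\sum_\alpha|D_\alpha|\,\mathrm{dist}(\alpha,a)\,\mathrm{dist}(\alpha,a')\le C\|D\|,\qquad
\Bigl|\sum_\alpha D_\alpha\psi(\alpha)\Bigr|\le C\|\psi\|_{C^2}\|D\|.
\]
\end{lem}
\begin{proof}
Let $m$ be the midpoint of one of the arcs, and put $q(\alpha)=\cos(\alpha-m)-\cos(a-m)$. Then $|q(\alpha)|$ is comparable to $\mathrm{dist}(\alpha,a)\,\mathrm{dist}(\alpha,a')$, and $\sum|D_\alpha q(\alpha)|=|\sum D_\alpha q(\alpha)|\le\|D\|$. This is the first bound. For the second, subtract from $\psi$ the function $c_0+c_1\sin(\alpha-m)$ which agrees with it at $a$ and $a'$. We have $|c_1|\le C\|\psi\|_{C^1}$, and the remainder is bounded by $C\|\psi\|_{C^2}|q|$.
\end{proof}

When $\|D\|$ is small, the first bound confines the support of $D$ near $\{a,a'\}$. The second then applies to functions which are smooth only near these two points. In particular, the Abel--Jacobi image of $D$ is always within $C\|D\|$ of $0$ in $(\RR/\ZZ)^g$. The second bound also gives $|\omega_D|\le C\|D\|$ on compact subsets of $\Sigma\setminus A_0$.

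\begin{prop}\label{prop:bilip}
Let $f,f'$ be faces and $D=d(f)-d(f')$. On each compact subset of $\So$,
\[
c\|D\|\le|Z_f-Z_{f'}|\le C\|D\|,
\]
with positive constants independent of $G$, $\boldsymbol\alpha$, $t$, $f$ and $f'$.
\end{prop}
\begin{proof}
The upper bound holds on compact subsets of $\Sigma\setminus A_0$ by the preceding remarks. So the forms $(Z_f-Z_{f'})/\|D\|$ are a normal family there. They do not vanish on $\So$, by Theorem~\ref{thm:t}.

Extend $e^{i\alpha}$ holomorphically near $A_0$. The integral of its product with such a form, over the boundary of a fixed thin annulus around $A_0$, has modulus $2\pi$. Since the forms are real, no limit of them vanishes identically on $\So$. By Hurwitz's theorem, no limit vanishes anywhere on $\So$. This gives the lower bound.
\end{proof}

The cells of $Z$ thus have bounded diameter, and $Z$ is proper exactly when $(G,\boldsymbol\alpha)$ is complete. An embedding of the plane into itself is proper exactly when it is onto. This proves that (b) and (c) are equivalent in Theorem~\ref{thm:ext}.

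\section{Extremality in the complete case}\label{sec:complete}

In this section $(G,\boldsymbol\alpha)$ is complete and $u_0\in\So$. We introduce a random walk on faces (Section~\ref{sub:walk}), show that it has a unique potential kernel (Section~\ref{sub:pot}), and recover the dimers from its spanning tree (Section~\ref{sub:tree}). We write $Z_f$ for $Z_f(u_0)$, and $B_R$ for the finite set of faces $f$ such that $Z_f$ is within $R$ of a given centre.

We may assume that black vertices have degree at most $3$. Indeed, cut each black polygon into triangles, and put a white vertex of degree $2$ on each diagonal. Dimer configurations correspond bijectively, and finite modifications correspond to finite modifications. The same operation can be done periodically in the extensions, where (P3) applies again, so the results of Section~\ref{sec:Gibbs} hold for the new graph. For an old white vertex $w$, the equation $KA^{u_0}=\mathrm{Id}$ shows that $A^{u_0}_{\cdot,w}$ is constant on the pieces of a black vertex, and its value there is unchanged. So the two measures correspond.

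\subsection{The random walk}\label{sub:walk}

Choose $\lambda\in\mathbb C$ such that $F(w)=\Re(\lambda g_w(u_0))$ never vanishes. Put
\[
\tilde K_{w,b}=F(w)K_{w,b},\qquad \tilde A_{b,w}=A^{u_0}_{b,w}/F(w).
\]
Then $\sum_w\tilde K_{w,b}=0$ for every $b$. If $b$ has degree $3$, two of these three numbers have the same sign. Call the corresponding neighbours $w_1,w_2$, in counterclockwise order, and call the third one $w_0$. With $c_i=|\tilde K_{w_i,b}|$, we have $c_0=c_1+c_2$. Let $x_b$ be the face between $bw_1$ and $bw_2$.

The map $b\mapsto x_b$ is a bijection from the black vertices of degree $3$ to the faces. Indeed, $f=x_b$ exactly when the corner of $b$ at $f$, multiplied by $\lambda/g_b(u_0)$, contains an imaginary direction. Since $K$ is real, these rotated corners follow one another modulo $\pi$ as $b$ turns around $f$. Their total angle is $\pi$ by Theorem~\ref{thm:t}, so exactly one of them qualifies.

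For $x=x_b$, let $s_i(x)$ be the face on the other side of $bw_i$, for $i=1,2$. Let $X$ be the Markov chain on faces with transition probabilities
\[
P(x,s_1(x))=c_2/c_0,\qquad P(x,s_2(x))=c_1/c_0.
\]
This is the T-graph walk of~\cite{KS}. Suppose that a function $h$ has increments $\tilde K_{w,b}\,\phi(b)$ as one turns counterclockwise around $b$, for some number $\phi(b)$. Then $h$ is harmonic at $x_b$.

Crossing estimates for such walks are proved in great generality in~\cite{CLR}. In our setting, Fay's identity gives a short argument.

\begin{lem}\label{lem:cross}
The walk leaves every finite set almost surely. There are $c,R_0>0$ such that the following holds for every centre, every $R\ge R_0$, and every dual path from $B_{2R}$ to the complement of $B_{4R}$. From any face of $B_{2R}$, the walk hits the path before leaving $B_{4R}$ with probability at least $c$. From any face of $B_{2R}\setminus B_R$, it does so without entering $B_{R/2}$ with probability at least $c$.
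\end{lem}
\begin{proof}
Take the starting face as base face. This changes $\lambda$ and $t$; we may rescale $\lambda$ to have modulus $1$, and all bounds below are uniform in $t$. By~\eqref{eq:Fay}, the function
\[
f\longmapsto\lambda\Psi_f(u,u_0)+\bar\lambda\Psi_f(u,\bar u_0)
\]
has increments $\pm2\tilde K_{w,b}\,g_b(u)$, so it is harmonic. Expand it in a coordinate $u$ centred at $u_0$. We have $|E_{d(f)}(\bar u_0)/E_{d(f)}(u_0)|=1$. By Section~\ref{sub:metric}, the derivatives of $\log E_{d(f)}$ at $u_0$ are $O(1+|Z_f|)$. Hence
\begin{align*}
\Psi_f(u,u_0)&=-u^{-1}+Z_f-\tfrac u2\bigl(Z_f^2+O(1+|Z_f|)\bigr)+\cdots,\\
\Psi_f(u,\bar u_0)&=O(1)+u\,O(1+|Z_f|)+\cdots.
\end{align*}
The coefficients of $u^0$ and $u^1$ give two harmonic functions, of the form $Z_f+O(1)$ and $Z_f^2+O(1+|Z_f|)$. The first has a non-zero increment along every edge. So no finite set is closed for the chain, and the walk leaves every finite set.

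Let $\xi$ be the displacement of $Z_X$ when it first exceeds $r$ in modulus. Optional stopping gives
\[
|\xi|=r+O(1),\qquad \EE\xi=O(1),\qquad \EE\xi^2=O(r),
\]
uniformly in the starting face. Sample the walk at successive displacements of size $r=R^{2/3}$. By the martingale central limit theorem, its trajectory divided by $R$ converges as $R\to\infty$ to planar Brownian motion, up to a change of time and uniformly in the starting face.

With probability bounded below, Brownian motion closely follows a prescribed curve which goes around the annulus $B_{4R}\setminus B_{2R}$ and crosses itself. Since $Z$ is an embedding, a walk which does so meets the given path.
\end{proof}

\subsection{The potential kernel}\label{sub:pot}

Fix a face $z$, take it as the centre, and consider the problem
\begin{equation}\label{eq:pot}
(P-\mathrm{Id})\,a=\mathbf 1_z,\qquad a(z)=0.
\end{equation}

\begin{lem}\label{lem:pot}
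Problem~\eqref{eq:pot} has a unique non-negative solution $a_z$. If $a^n\ge0$ solves it in $B_n$, then $a^n\to a_z$ pointwise. Any solution which is $O(\log R)$ on $B_R$ equals $a_z$.
\end{lem}
\begin{proof}
If a function is subharmonic in $B_{4R}$, every face starts a path leaving $B_{4R}$ along which the function does not decrease. Otherwise, the maximisers among the faces reachable by such paths would form a finite closed set.

Combined with Lemma~\ref{lem:cross}, this gives two Harnack inequalities. First, $h(x)\ge ch(y)$ for $x,y\in B_{2R}$, if $h\ge0$ is harmonic in $B_{4R}$. Second, $a(x)\ge ca(y)$ for $x\in B_{2R}\setminus B_R$ and $y\in B_{2R}$, if $a\ge0$ solves~\eqref{eq:pot} in $B_{4R}$.

Let $\cG_R$ be the Green function of the walk killed on leaving $B_R$. For such an $a$, the mean value at the exit point of the walk started at $z$ is $\cG_R(z,z)$. Therefore
\[
a\le c^{-1}\cG_R(z,z)\ \text{ on }B_{2R},\qquad a\ge c\,\cG_R(z,z)\ \text{ on }B_{2R}\setminus B_R.
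\]
The first bound shows that any sequence $a^n$ as in the statement is precompact. Taking $a^n=\cG_n(z,z)-\cG_n(\cdot,z)$ gives existence.

By both bounds and the maximum principle, any two non-negative solutions satisfy $a\ge c^2a'$. Let $\kappa$ be the largest constant such that $a\ge\kappa a'$. If $\kappa<1$, then $(a-\kappa a')/(1-\kappa)$ is again a non-negative solution, hence at least $c^2a'$. This contradicts the choice of $\kappa$. So $a\ge a'$, and $a=a'$ by symmetry. The convergence of $a^n$ follows.

Finally, if $a$ has logarithmic growth, then $h=a_z-a$ is harmonic, vanishes at $z$, and is at least $-C\log R$ on $B_{4R}$. The first Harnack inequality gives $h=O(\log R)$ on $B_R$. It also shows that the oscillation of $h$ on $B_{2R}$ is at most a fixed fraction, smaller than $1$, of its oscillation on $B_{5R}$. Hence $h=0$.
\end{proof}

\subsection{From trees to dimers}\label{sub:tree}

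Sample $M$ according to $\PP^{u_0}$. At each face $x=x_b$, draw an arrow $\tau(x)$ as follows. It points to $s_2(x)$ if $bw_1\in M$, and to $s_1(x)$ if $bw_2\in M$. If $bw_0\in M$, it is chosen independently according to $P(x,\cdot)$. No arrow crosses a dimer.

\begin{lem}\label{lem:tau}
For distinct faces $x_1,\dots,x_k$ and $y_i=s_2(x_i)$, we have
\begin{equation}\label{eq:tau}
\PP\bigl(\tau(x_i)=y_i\text{ for all }i\bigr)=\det_{i,j}\Bigl(P(x_i,y_i)\bigl(a_{x_j}(y_i)-a_{x_j}(x_i)\bigr)\Bigr).
\end{equation}
\end{lem}
\begin{proof}
For $z=x_b$, put $\phi_z=\tilde A_{\cdot,w_1}-\tilde A_{\cdot,w_0}$. Give each edge $w'b'$ the value $\tilde K_{w',b'}\phi_z(b')$, then subtract $1$ on $bw_1$ and add $1$ on $bw_0$. These values sum to zero at every vertex. So they are the increments, counterclockwise around black vertices, of a function $h_z$ on faces with $h_z(z)=0$. It is harmonic away from $z$, and a direct computation gives $(P-\mathrm{Id})h_z(z)=c_2/c_0$. Thus $\hat a_z=(c_0/c_2)h_z$ solves~\eqref{eq:pot}.

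We claim that $\hat a_z\ge0$. The value $\hat a_z(x)$ is computed along a path from $z$ to $x$, so we may work in a periodic extension, which is complete. This value is continuous in $(u_0,\lambda)$, so we may take these parameters generic. The bound in (P2) then gives $\hat a_z=O(\log R)$ on $B_R$, and the claim follows from Lemma~\ref{lem:pot} applied in the extension. By the same lemma applied in $G$, we get $\hat a_z=a_z$.

Write $x_j=x_{b_j}$, and add an index $j$ to the quantities attached to $b_j$. The left-hand side of~\eqref{eq:tau} is the expectation of
\[
\prod_j\Bigl(\mathbf 1_{\{b_jw_{1,j}\in M\}}+\frac{c_{1,j}}{c_{0,j}}\mathbf 1_{\{b_jw_{0,j}\in M\}}\Bigr).
\]
By~\eqref{eq:P} and multilinearity, it equals $\det\bigl(\tilde K_{w_{1,j},b_j}\phi_{x_j}(b_i)\bigr)$. The $(i,j)$ entry on the right-hand side of~\eqref{eq:tau} is
\[
\frac{c_{2,i}}{c_{0,i}}\,\frac{c_{0,j}}{c_{2,j}}\,\tilde K_{w_{1,i},b_i}\,\phi_{x_j}(b_i).
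\]
The two determinants are therefore equal.
\end{proof}

Since each arrow has two possible values, \eqref{eq:tau} determines the law of $\tau$.

\begin{prop}\label{prop:tree}
The law of $\tau$ is tail trivial, and $\tau$ is almost surely a spanning tree of $G^*$.
\end{prop}
\begin{proof}
Consider a finite Markov chain, almost surely killed, with Green function $\cG$. Its \emph{wired forest} is a configuration of arrows without cycles, chosen with probability proportional to the product of the transition probabilities. By the matrix-tree theorem, it satisfies~\eqref{eq:tau} with $a_z$ replaced by the non-negative function $\cG(z,z)-\cG(\cdot,z)$. Lemma~\ref{lem:pot} thus gives the following uniform statement. For every cylinder event $\mathcal E$ and every $\varepsilon>0$, there is an $R$ such that, for \emph{any} such chain which agrees with $P$ on $B_R$, the forest gives $\mathcal E$ a probability within $\varepsilon$ of $\PP(\mathcal E)$.

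In particular, the wired forests of $P$ in $B_n$ converge to $\tau$. Conditioning such a forest on its arrows outside $B_R$ gives the forest of a chain with deterministic moves outside $B_R$. Letting $n\to\infty$, we obtain
\[
|\PP(\mathcal E\cap\mathcal E')-\PP(\mathcal E)\PP(\mathcal E')|\le\varepsilon
\]
for every event $\mathcal E'$ depending on the arrows outside $B_R$. This proves tail triviality.

The limit $\tau$ has no cycles. Fix two faces $x,y$, and sample the forest in $B_n$ by Wilson's algorithm~\cite{Wil}, starting with $x$. Apply Lemma~\ref{lem:cross} at successive scales. With probability tending to $1$ as $R\to\infty$, uniformly in $n>R$, the branch of $y$ joins that of $x$ before leaving $B_R$. The same holds with $x$ and $y$ exchanged. So, with high probability, both branches stay in $B_R$ until they merge. This is a cylinder event, and the estimate passes to $\tau$. Hence $\tau$ is connected.
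\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Let $\tau$ be a configuration of arrows forming a spanning tree, and let $\tau^*$ consist of the edges of $G$ which it does not cross. By planar duality, $\tau^*$ is a forest with no finite component and no bi-infinite path. So each edge of $\tau^*$ cuts its component into a finite side and an infinite side. Every black vertex has degree $2$ in $\tau^*$. Counting the vertices on the finite side, we see that a perfect matching contained in $\tau^*$ must be
\[
M(\tau)=\{wb\in\tau^*:\ w\text{ is on the finite side of }wb\}.
\]
Hence $M=M(\tau)$ almost surely.

Suppose that two such trees differ at finitely many faces, and let $U$ be the set of endpoints of the edges on which their duals differ. An edge of $\tau^*$ keeps its status if one of its two sides is disjoint from $U$. The other edges lie on paths of $\tau^*$ between points of $U$, and are finite in number. So the two matchings differ on finitely many edges.

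A tail event for $M$ is therefore, on the set of spanning trees, invariant under finite modifications of $\tau$. It agrees there with a tail event for $\tau$, namely its saturation under finite modifications. By Proposition~\ref{prop:tree}, it has probability $0$ or $1$.
\end{proof}

\section{The incomplete case}\label{sec:incomplete}

For two faces $f,f'$, let $Y(f,f')$ be the signed number of dimers crossed by a dual path from $f'$ to $f$, an edge being counted positively when its white vertex is on the left. Up to a deterministic constant, this height difference does not depend on the path. Let $V^u(f,f')$ be its variance under $\PP^u$. We find good paths in Section~\ref{sub:paths}, use them to estimate $V^u$ in Section~\ref{sub:var}, and construct a non-trivial tail variable in Section~\ref{sub:tail}.

\subsection{Paths avoiding a frozen matching}\label{sub:paths}

Paths like the ones below also appear in the theory of consistent dimer models~\cite{Bro,Boc}.

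\begin{lem}\label{lem:path}
Let $f\ne f'$ be faces of a periodic extension, and let $D=d(f)-d(f')$. Let $a\notin\cA$ be such that, going around $A_0$ from $a$, the negative entries of $D$ come before the positive ones. Then there is a simple dual path from $f'$ to $f$ whose crossed edges $w_ib_i$ all have $w_i$ on the left, and such that $A^a_{b_i,w_j}=0$ for all $i,j$.
\end{lem}
\begin{proof}
Identify $A_0\setminus\{a\}$ with a real interval, and put $N_D(y)=\sum_{\alpha>y}D_\alpha$. This function is non-negative and unimodal. Let $J$ be the interval on which it is positive.

Draw the dual graph using $v_\alpha=(\alpha,\alpha^2)$, which Proposition~\ref{prop:Phi} allows, and triangulate its polygons. A side with increment $[\beta]-[\alpha]$, where $\alpha<\beta$, points to the right and has slope $\alpha+\beta$. We attach to it the interval $[\alpha,\beta)$. Let $J_1,\dots,J_m$ be the intervals of the sides leaving $f'$ to the right, by increasing slope. Consecutive ones are nested.

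We claim that some $J_i$ is contained in $J$. We apply (L2) to $f$ and the neighbours of $f'$.
\begin{itemize}
\item No $J_i$ sticks out of $J$ on both sides. Otherwise $N_D-\mathbf 1_{J_i}$ would have two separate negative parts.
\item The interval $J_m$ does not stick out on the left. Indeed, the triangle just above $f'$ has a side leaving $f'$ to the left, whose interval $J'$ ends where $J_m$ begins. If $J_m$ began before $J$, then $N_D+\mathbf 1_{J'}$ would have two separate positive parts.
\item Symmetrically, $J_1$ does not stick out on the right.
\end{itemize}
If no $J_i$ were contained in $J$, two consecutive ones would stick out on opposite sides. The larger would stick out on both, which proves the claim.

Move along a side whose interval is contained in $J$. The new function $N_D$ is smaller and still non-negative, so by induction we reach $f$. Replace each side used by the chain of sides of its polygon whose arcs partition its interval. We obtain a simple dual path which crosses only edges outside $M_a$, each with its white vertex on the left. In the orientation of Section~\ref{sub:loc}, these edges are all directed from right to left.

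Suppose that $A^a_{b_i,w_j}\ne0$ for some $i,j$. By Lemma~\ref{lem:frozen}, there is a directed path $Q$ from $w_j$ to $b_i$. Choosing $i$, $j$ and $Q$ with $Q$ shortest, we may assume that $Q$ does not cross the dual path. Also $i\ne j$, as there is no directed cycle. Then $Q$, two half-edges and a portion of the dual path form a Jordan curve. The descendants of $w_i$ and the ancestors of $b_j$ cannot meet $Q$, since this would create a cycle. Nor can they cross the portion of the dual path, because of the direction of its edges. So they are confined to opposite sides of the curve. Both sets are infinite, because every vertex has an incoming and an outgoing edge and there is no cycle. One side of the curve is bounded, a contradiction.
\end{proof}

\subsection{The variance of height differences}\label{sub:var}

Suppose that a simple dual path from $f'$ to $f$ crosses the edges $w_ib_i$ with signs $\epsilon_i$, and write $K_i=K_{w_i,b_i}$. By~\eqref{eq:P},
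\begin{equation}\label{eq:V}
V^u(f,f')=\sum_iK_iA^u_{b_i,w_i}-\sum_{i,j}\epsilon_i\epsilon_jK_iK_jA^u_{b_i,w_j}A^u_{b_j,w_i}.
\end{equation}
By~\eqref{eq:Fay}, we also have
\[
\Lambda(u,v):=\Psi_f(u,v)-\Psi_{f'}(u,v)=\sum_i\epsilon_iK_i\,g_{b_i}(u)g_{w_i}(v).
\]

\begin{prop}\label{prop:var}
Let $u_0\in\So$. Consider a sequence of pairs of faces $(f,f')$ along which $D=d(f)-d(f')$ has bounded $\|D\|$. Then $V^{u_0}(f,f')\to0$ if and only if $\|D\|\to0$.
\end{prop}
\begin{proof}
\emph{Small variance implies small distance.} On $\So$, the entry $A^u_{b,w}$ is real and harmonic in $u$, with $\partial_uA^u_{b,w}=g_{b,w}(u)/2\pi i$. Differentiating~\eqref{eq:V} gives
\[
\partial_u\partial_{\bar u}V^u=-\frac1{2\pi^2}\,|\Lambda(u,\bar u)|^2.
\]
So $V^u$ is superharmonic and non-negative. If $V^{u_0}\to0$, then $V^u\to0$ in $L^1$ on a small disc around $u_0$.

The function $m(u)=\EE^uY(f,f')$ is harmonic, with $\partial_um=(Z_f-Z_{f'})/2\pi i$. Since $Y$ is an integer, $\mathrm{dist}(m(u),\ZZ)^2\le V^u$. Suppose that $\|D\|$ stays away from $0$ along a subsequence. By Proposition~\ref{prop:bilip}, after subtracting integers and extracting again, $m$ converges on the disc to a non-constant harmonic function. This function takes only integer values, which is absurd.

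\emph{Small distance implies small variance.} Suppose that $\|D\|\to0$. It suffices to argue along a subsequence. Let $a,a'$ be as in Section~\ref{sub:metric}. Exchanging $f$ and $f'$ if necessary, we may assume that $D\le0$ on the longer of the two arcs, and that this arc runs from $a$ to $a'$. We may also assume that $a\to a_\infty$ and $a'\to a'_\infty$. Let $x$ be near the midpoint of the longer arc, and let the path $C_x$ of~\eqref{eq:split} converge and stay away from $a_\infty$ and $a'_\infty$.

The variance can be computed in a periodic extension, along the path of Lemma~\ref{lem:path}; we move $a,a',x$ slightly so that they are not angles. Since $A^a_{b_i,w_j}=0$, we have
\[
A^x_{b_i,w_j}=\pm\frac1{2\pi i}\oint_\ell g_{b_i,w_j},
\]
where $\ell$ is a loop around the arc from $a$ to $x$. Insert~\eqref{eq:split} into~\eqref{eq:V}, and use that $V^x=0$ by (P2). With $k(u,v)=\Lambda(u,v)\Lambda(v,u)$, this gives
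\begin{equation}\label{eq:three}
V^{u_0}=\frac1{2\pi i}\int_{C_x}(Z_f-Z_{f'})+\frac1{4\pi^2}\int_{C_x}\int_{C_x}k\ \pm\ \frac1{2\pi^2}\int_{C_x}\oint_\ell k.
\end{equation}

Take $f'$ as base face. By Lemma~\ref{lem:test} and the remarks after it, the support of $D$ concentrates at $\{a_\infty,a'_\infty\}$. Moreover the Abel--Jacobi image of $D$ tends to $0$, and $\omega_D\to0$ locally uniformly away from these two points. Hence $Z_f-Z_{f'}$ and $k$ tend to $0$ locally uniformly away from them. For $k$, which is regular on the diagonal, this extends to the diagonal by the maximum principle. So the first two terms of~\eqref{eq:three} tend to $0$.

In the third term, the poles of $v\mapsto k(u,v)$ inside $\ell$ are negative points of $D$ close to $a$. Shrink $\ell$ around them, and expand $k$ into four products. The only product with poles inside $\ell$ is $\Psi_f(u,v)\Psi_{f'}(v,u)$. For $u\in C_x$ and $v$ near $a_\infty$, it equals $E_D(v)/E_D(u)$ times a uniformly bounded holomorphic factor. In particular, it has no pole at the positive points of $D$, and $\ell$ may be moved across them.

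Fix a small $\delta>0$. We claim that $\ell$ can be chosen of length $O(\delta)$ and such that $\limsup|E_D(v)/E_D(u)|\le1$ uniformly for $u\in C_x$ and $v\in\ell$. This bounds the upper limit of the third term by $O(\delta)$, and finishes the proof.

If $a_\infty\ne a'_\infty$, take the circle of radius $\delta$ around $a_\infty$. If $a_\infty=a'_\infty$, use the angle as a complex coordinate, centred at the midpoint of the shorter arc. Take for $\ell$ the boundary of the half-disc $\{|v|<\delta,\ \Re v>0\}$, and put $r(v)=\prod_\alpha(v-\alpha)^{D_\alpha}$. By Lemma~\ref{lem:test}, $r\to1$ and $\mathrm d\log r\to0$ on the circle $|v|=\delta$. The form $\omega_D-\mathrm d\log r$ is holomorphic in the disc and tends to $0$ on its boundary, hence inside. So $|E_D(v)/E_D(u)|=(1+o(1))|r(v)|$ on $\ell$. Finally, $r$ has as many zeros as poles, they are real, and every zero is closer to $0$ than every pole. Thus $|r|\le1$ on the imaginary axis, which proves the claim.
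\end{proof}

\subsection{A non-trivial tail variable}\label{sub:tail}

\begin{proof}[Proof that (a) implies (c)]
Suppose that $(G,\boldsymbol\alpha)$ is not complete, so that the points $\Phi(f)$ have an accumulation point $\zeta$ in the plane.

We first show that there is a second one. Suppose not, and take simple dual cycles enclosing larger and larger parts of $G$. Their faces leave every finite set, and their edges have length at most $2$. So each cycle is eventually either entirely close to $\zeta$ or entirely close to infinity. The first case is impossible, because the cycles surround a fixed non-degenerate polygon. In the second case, they surround a neighbourhood of $\zeta$. By Proposition~\ref{prop:Phi}, this neighbourhood then contains only finitely many points $\Phi(f)$, a contradiction.

So there are sequences of distinct faces with $\Phi(f_n)\to\zeta$ and $\Phi(f'_n)\to\zeta'\ne\zeta$. Let $Y_n$ be $Y(f_n,f'_n)$ minus its mean. Up to a constant,
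\[
Y_n-Y_m=Y(f_n,f_m)-Y(f'_n,f'_m).
\]
By Proposition~\ref{prop:var}, the sequence $(Y_n)$ is Cauchy in $L^2(\PP^{u_0})$, and its limit has positive variance. For large $n$, the faces $f_n$ and $f'_n$ can be joined by a dual path avoiding any given finite set of edges. The limit is therefore measurable with respect to the tail $\sigma$-field, and $\PP^{u_0}$ is not extremal. This completes the proof of Theorem~\ref{thm:ext}.
\end{proof}

\end{document}
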